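\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{latexsym,amsmath,amssymb}

\newenvironment{proof}{\noindent\textbf{Proof:}\ }{\hfill$\Box$\par\medskip}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}

\title{Simple Algorithms for Min-max Point Movement\\ in a Circular Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider moving $n$ points of a disk to the vertices of an inscribed regular
$n$-gon, which may be rotated freely, so that the longest move is as short as
possible. Chen, Tan, Wang, and Wu solved the decision version of this problem in
$O(n\log^2 n)$ time and the optimization version in $O(n\log^3 n)$ time, using
dynamic matching and slope selection for pseudolines. We give a short,
self-contained proof of their theorem that needs neither tool. We show that the
feasible rotations are the intersection of $n$ explicit arcs, which lowers the
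decision time to $O(n\log n)$. A recursion resembling quicksort then finds the
optimum in $O(n\log^3 n)$ time. Both algorithms are deterministic and allow
degenerate inputs.
\end{abstract}

\section{Introduction}

The main theorem of Chen, Tan, Wang, and Wu \cite{CTWW} concerns the best way to
move $n$ points of a circular region to equally spaced positions on its boundary.
In this paper we prove that theorem again, with a better bound for the decision
version, using only sorting, binary search, and binary trees.

\subsection{Problem Definitions}

Let $C$ be the closed unit disk centered at the origin $o$, and let $\partial C$
be its boundary. The input consists of $n\geq 3$ points $A_1,\ldots,A_n\in C$,
called {\em sensors}. A solution assigns them goal positions $A_1',\ldots,A_n'$
that are, in some order, the vertices of a regular $n$-gon inscribed in
$\partial C$. Its cost is the largest Euclidean distance $|A_iA_i'|$. By
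compactness there is a least cost, denoted by $\lambda_C$. The {\em optimization
version} of the {\em min-max problem} asks for $\lambda_C$ and a solution of that
cost. The {\em decision version} asks whether $\lambda_C\leq\lambda$ for a given
$\lambda$. All running times are worst-case bounds on the real RAM.

\subsection{Applications in Wireless Sensor Networks}

The problem comes from {\em barrier coverage} \cite{BBHKSW,KLA}, in which sensors
guard a region by watching its border. Equal spacing lets identical sensors cover
a circular border with the smallest sensing range. Since motion drains their
batteries, $\lambda_C$ measures the battery capacity needed to set up the barrier.

\subsection{Previous Work and Our Results}

Bhattacharya {\em et al.}~\cite{BBHKSW} solved the decision and optimization
versions in $O(n^{3.5})$ and $O(n^{3.5}\log n)$ time; see also Tan and Wu
\cite{TW}. Chen {\em et al.}~\cite{CTWW} reduced these bounds to $O(n\log^2 n)$
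and $O(n\log^3 n)$. Their decision algorithm maintains a maximum matching while
the polygon rotates. To do so, it runs the circular matching algorithm of Liang
and Blum \cite{LB} dynamically, on two copies of a data structure of Brodal
{\em et al.}~\cite{BGHK}. Their optimization algorithm isolates $O(n)$ monotone
distance functions, proves that their graphs extend to pseudolines, and adapts
the slope selection algorithm of Cole {\em et al.}~\cite{CSSS}, which rests on
parametric search. We know of no later simplification. Recent work treats
variants, such as a distributed version \cite{MSB} and motion confined to a cycle
\cite{Li}.

We obtain $O(n\log n)$ time for the decision version (Theorem~\ref{theo:dec}) and
$O(n\log^3 n)$ time for the optimization version (Theorem~\ref{theo:opt}). Two
observations account for the simplification. First, one cut of the circle and one
list of $n$ intervals settle the matching problem for {\em all} rotations
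(Lemma~\ref{lem:char}), so no matching has to be maintained. Second, the crossings
between decreasing and increasing functions can be searched by monotonicity alone
(Lemma~\ref{lem:search}), so it does not matter how two functions of the same kind
intersect. The separate results of \cite{CTWW} on the min-sum problem and on
dynamic matching itself are not considered here.

Several ingredients are borrowed, although we prove everything that we use.
Lemma~\ref{lem:cut} is a form of the cycle lemma \cite{DM}. The greedy rule in
Lemma~\ref{lem:char} is Glover's \cite{Glover}, and the criterion of that lemma is
close in spirit to the forbidden regions of Garey {\em et al.}~\cite{GJST} for
scheduling unit jobs. The tree in Lemma~\ref{lem:tree} is known in scheduling as a
$\Theta$-tree \cite{VBC}. Lemma~\ref{lem:tight} is essentially due to Tan and Wu
\cite{TW}, and the idea of keeping two monotone functions per sensor is from
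\cite{CTWW}. Answering many comparisons by one binary search is Megiddo's idea
\cite{MegPar}, which was applied to the levels of quicksort in \cite{OV}. Pairing
functions and taking the median crossing goes back to linear-time linear
programming \cite{Dyer,MegLP}.

Section~\ref{sec:dec} treats the decision version, and Section~\ref{sec:opt} the
optimization version.

\section{The Decision Version of the Min-max Problem}
\label{sec:dec}

Throughout this section $\lambda$ is fixed. We parametrize $\partial C$ by
\[
P(x)=\bigl(\cos(2\pi x/n),\ \sin(2\pi x/n)\bigr),\qquad x\in\mathbb{R}.
\]
The vertex sets of the inscribed regular $n$-gons are then the sets
$P(t+\mathbb{Z})$. We call the rotation $t$ {\em feasible} if some solution of
cost at most $\lambda$ uses the vertices $P(t+\mathbb{Z})$.

\subsection{An Algorithm Overview}

We unroll the part of $\partial C$ that each sensor can reach into an interval
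$[a_j,b_j]$ of the real line. We then raise each left endpoint $a_j$ to a value
$e_j$ that accounts for the competition among the sensors. A rotation $t$ turns
out to be feasible exactly when $t+\mathbb{Z}$ meets every $[e_j,b_j]$. It remains
only to intersect these intervals modulo $1$.

\subsection{The Problem Modeling}

If some sensor is farther than $\lambda$ from $\partial C$, the answer is ``no''.
Otherwise, the points of $\partial C$ within distance $\lambda$ of $A_i$ form a
closed arc, possibly a single point or all of $\partial C$. Write this arc as
$P([a_i,b_i])$. We are free to shift each interval $[a_i,b_i]$ by a multiple
of $n$.

\begin{Lem}\label{lem:cut}
In $O(n\log n)$ time, the intervals can be shifted so that, with $a=\min_i a_i$,
at least $k$ of the left endpoints are at most $a+k-1$, for every $k=1,\ldots,n$.
\end{Lem}
\begin{proof}
Shift the left endpoints into $[0,n)$, sort them as $u_1\leq\cdots\leq u_n$, and
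continue this nondecreasing sequence by $u_{k+n}=u_k+n$. The sequence $u_k-k$ has
period $n$, so it attains its maximum at some $h\leq n$. Shift the first $h-1$
intervals by $n$. The left endpoints are now $u_h,\ldots,u_{h+n-1}$, and
$u_{h+k-1}\leq u_h+k-1$ by the choice of $h$.
\end{proof}

Fix these intervals, and renumber the sensors so that $b_1\leq\cdots\leq b_n$. For
a multiset $Z$ of reals $z_1\geq z_2\geq\cdots\geq z_{|Z|}$, define
\[
e(Z)=\max_{1\leq m\leq |Z|}\,(z_m+m-1),\qquad e(\emptyset)=-\infty .
\]
Let $e_j=e(\{a_1,\ldots,a_j\})$. These numbers do not depend on the rotation. If
$e_j>b_j$, the interval $[e_j,b_j]$ is empty.

\begin{Lem}\label{lem:char}
A rotation $t$ is feasible if and only if $t+\mathbb{Z}$ meets $[e_j,b_j]$ for
every $j$. Given a feasible $t$, a solution of cost at most $\lambda$ can be found
in $O(n\log n)$ time.
\end{Lem}
\begin{proof}
If $t$ is feasible, the goal positions are $P(x_i)$ for distinct numbers
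$x_i\in[a_i,b_i]\cap(t+\mathbb{Z})$. Fix $j$, and let
$x=\max\{x_1,\ldots,x_j\}\leq b_j$. If $z_m$ is the $m$-th largest of
$a_1,\ldots,a_j$, then at least $m$ of $x_1,\ldots,x_j$ are at least $z_m$. They
differ by nonzero integers, so $x\geq z_m+m-1$. Hence $x\in[e_j,b_j]$.

Conversely, suppose that $t+\mathbb{Z}$ meets every $[e_j,b_j]$. Let $v$ be its
least element with $v\geq a$. For $x=v,v+1,\ldots,v+n-1$ in turn, give $x$ to the
unassigned sensor of least index $i$ with $a_i\leq x$, and put $x_i=x$. Such a
sensor always exists by Lemma~\ref{lem:cut}, and with a heap the process takes
$O(n\log n)$ time. The points $P(x_i)$ are the $n$ vertices of the polygon, so it
suffices to show that $x_j\leq b_j$ for each $j$.

Let $m\geq1$ be the largest integer such that $x_j,x_j-1,\ldots,x_j-m+1$ were all
given to sensors of index at most $j$. Each of these $m$ sensors has
$a_i>x_j-m$. Indeed, either $x_j-m=v-1<a$, or $x_j-m$ was given to a sensor of
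index greater than $j$ while these $m$ sensors were still unassigned. Therefore
$e_j>(x_j-m)+m-1=x_j-1$. An element of $t+\mathbb{Z}$ in $[e_j,b_j]$ is thus at
least $x_j$, and so $x_j\leq b_j$.
\end{proof}

\subsection{Finding a Feasible Rotation}

\begin{Lem}\label{lem:tree}
The numbers $e_1,\ldots,e_n$ can be computed in $O(n\log n)$ time.
\end{Lem}
\begin{proof}
If no element of $Z$ exceeds any element of $Z'$, the definition gives
\[
e(Z\cup Z')=\max\{e(Z)+|Z'|,\ e(Z')\}.
\]
Build a balanced binary tree whose leaves are the numbers $a_i$ in sorted order,
all initially inactive. Each node stores $|Z|$ and $e(Z)$, where $Z$ is the
multiset of active leaves below it. By the formula, a node can be updated from
its children in $O(1)$ time. For $j=1,\ldots,n$, activate $a_j$, update its
$O(\log n)$ ancestors, and read $e_j$ at the root.
\end{proof}

The rotations $t\in[0,1)$ for which $t+\mathbb{Z}$ meets $[e_j,b_j]$ are obtained
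by reducing $[e_j,b_j]$ modulo $1$, so they form at most two disjoint intervals.
We sort the endpoints of these intervals for all $j$, with left endpoints first in
case of ties, and scan them with a counter. This finds a point covered $n$ times
if there is one. Lemma~\ref{lem:char} now gives the following.

\begin{Theo}\label{theo:dec}
In $O(n\log n)$ time, one can decide whether $\lambda_C\leq\lambda$ and, if so,
find a solution of cost at most $\lambda$.
\end{Theo}

\section{The Optimization Version of the Min-max Problem}
\label{sec:opt}

To {\em test} a number is to find out whether it is at least $\lambda_C$. A
{\em batch} of $O(n)$ numbers can be tested in $O(n\log^2 n)$ time, by sorting it
and doing a binary search with Theorem~\ref{theo:dec}. We will test $O(\log n)$
batches, at least one of which contains $\lambda_C$. Then $\lambda_C$ is the
smallest number that passed its test.

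Let $d_i(x)=|A_iP(x)|$, and choose $c_i\in[0,n)$ minimizing $d_i$. If $A_i=o$, then
$d_i$ is constant. Otherwise, by the law of cosines, $d_i$ strictly decreases on
$[c_i-n/2,c_i]$ and strictly increases on $[c_i,c_i+n/2]$. Its maximum is
$M_i=d_i(c_i\pm n/2)$.

The first batch consists of $M_1,\ldots,M_n$ and $\lambda_0=\max_i d_i(c_i)$. Since
$\lambda_0\leq\lambda_C$, we are done if $\lambda_0$ passes. From now on, assume
that $\lambda_0<\lambda_C$.

\begin{Lem}\label{lem:tight}
There are indices $i,j$ and numbers $x\in[c_i-n/2,c_i)$ and
$y\in(c_j,c_j+n/2]$ such that $x-y$ is an integer and $d_i(x)=d_j(y)=\lambda_C$.
\end{Lem}
\begin{proof}
Write an optimal solution as $A_k'=P(x_k)$ with $|x_k-c_k|\leq n/2$. The numbers
$x_k$ differ by integers. Call $k$ {\em tight} if $d_k(x_k)=\lambda_C$. Since
$\lambda_C>d_k(c_k)$, a tight $k$ has $A_k\neq o$ and $x_k\neq c_k$. If $x_k<c_k$
for all tight $k$, then adding a small $\epsilon>0$ to all of $x_1,\ldots,x_n$ makes
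every distance less than $\lambda_C$, a contradiction. Symmetrically, we cannot
have $x_k>c_k$ for all tight $k$. So both kinds of tight index occur.
\end{proof}

The next lemma locates the relevant part of each $d_i$. A {\em crossing} of two
functions $f$ and $g$ is any $t$ with $f(t)=g(t)$, and its {\em height} is this
common value.

\begin{Lem}\label{lem:reduce}
With $O(\log n)$ batches and $O(n\log n)$ further time, we can construct a list $F$
of at most $n$ nonincreasing functions and a list $G$ of at most $n$ nondecreasing
functions on $[0,1]$ such that:
\begin{itemize}
\item[(a)] each function can be evaluated in $O(1)$ time, and each pair in
$F\times G$ has a crossing that can be found in $O(1)$ time;
\item[(b)] either $\lambda_C$ has been tested, or some pair in $F\times G$ has a
crossing of height $\lambda_C$.
\end{itemize}
\end{Lem}
\begin{proof}
Consider only the indices $i$ with $M_i\geq\lambda_C$; for these, $A_i\neq o$. Let
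$f_i$ and $g_i$ be the restrictions of $d_i$ to $[c_i-n/2,c_i]$ and
$[c_i,c_i+n/2]$, each extended continuously to $\mathbb{R}$ by constants. On
$[-n,2n]$, the function $f_i$ falls from $M_i\geq\lambda_C$ to
$d_i(c_i)<\lambda_C$, and $g_i$ rises between the same values. Bisection therefore
finds integers $p_i$ and $q_i$ with
\begin{equation}\label{eq:bracket}
f_i(p_i)\geq\lambda_C>f_i(p_i+1),\qquad g_i(q_i)<\lambda_C\leq g_i(q_i+1).
\end{equation}
We run all the bisections together, with one batch per step. Each value $f_i(p_i)$
has then been tested, either during the bisection or as $M_i$. Let $F$ consist of
the functions $t\mapsto f_i(p_i+t)$, and $G$ of the functions
$t\mapsto g_i(q_i+t)$.

(a) Each function has at most three pieces. On each piece it is either constant or
equal to $|BP(t)|$, where $B\neq o$ is a sensor rotated about $o$. For
$(f,g)\in F\times G$, the continuous function $f-g$ is positive at $0$ and negative
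at $1$, by (\ref{eq:bracket}). Evaluating it at the breakpoints gives either a
crossing or a subinterval without breakpoints on which it changes sign. In the
latter case, we find the crossing by intersecting $\partial C$ with a circle
centered at such a point $B$, or with the bisector of two distinct such points.

(b) Take $i,j,x,y$ from Lemma~\ref{lem:tight}, and note that
$M_i,M_j\geq\lambda_C$. We have $f_i(u)\geq\lambda_C$ exactly when $u\leq x$, and
$g_j(u)\geq\lambda_C$ exactly when $u\geq y$. Hence $p_i=\lfloor x\rfloor$ and
$q_j=\lceil y\rceil-1$. If $x$ is an integer, then $\lambda_C=f_i(p_i)$ has been
tested. Otherwise $x-p_i=y-q_j$, and this number is a crossing of height
$\lambda_C$.
\end{proof}

It remains to search up to $n^2$ pairs without listing them. This step uses no
geometry.

\begin{Lem}\label{lem:search}
Let $F$ and $G$ be lists of at most $n$ nonincreasing and at most $n$ nondecreasing
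functions, respectively, that satisfy (a). There is a procedure that uses
$O(\log n)$ batches and $O(n\log^2 n)$ further time, and that tests $\lambda_C$
whenever some pair in $F\times G$ has a crossing of height $\lambda_C$.
\end{Lem}
\begin{proof}
If $F$ or $G$ is empty, stop. Otherwise let $m=|F|+|G|$, and form a {\em sample} of
$m$ pairs $(f,g)$, counted with repetition, by running cyclically through the two
lists side by side. Each $f$ occurs at most $\lceil m/|F|\rceil\leq 2m/|F|$ times,
and each $g$ at most $2m/|G|$ times. Compute one crossing for each sample pair, and
let $s$ be a median of these $m$ crossings. Test the values of all functions at
$s$. Call a function {\em high} if its value is at least $\lambda_C$, and {\em low}
otherwise. Recurse on the two subproblems
\[
(F_{\rm high},\,G_{\rm low})\qquad\mbox{and}\qquad(F_{\rm low},\,G_{\rm high}).
\]

We first bound the running time. A pair in the first subproblem has $f(s)>g(s)$,
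so all its crossings are greater than $s$. Likewise, all crossings of a pair in the
second are less than $s$. Each subproblem thus loses at least $m/2$ sample pairs.
If it lost fewer than $|F|/8$ functions of $F$ and fewer than $|G|/8$ of $G$, it
would lose fewer than $m/4+m/4$ sample pairs. So the product $|F|\,|G|$ drops to at
most $7/8$ of its value in each subproblem, and the recursion has $O(\log n)$
levels. The subproblems on one level share no functions. Their tests therefore
form a single batch, and their medians are found by sorting in $O(n\log n)$ total
time.

Now suppose that $f(t)=g(t)=\lambda_C$. Since the recursion stops only at an empty
list, $f$ and $g$ are separated at some step. At that step they are both high or
both low. By monotonicity, $\lambda_C$ lies between $f(s)$ and $g(s)$, endpoints
included, whether $s\leq t$ or $s\geq t$. So they are not both low. Hence both are
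high, and the smaller of the tested values $f(s)$ and $g(s)$ equals $\lambda_C$.
\end{proof}

Lemmas~\ref{lem:reduce} and \ref{lem:search} together test $\lambda_C$ within
$O(\log n)$ batches, each taking $O(n\log^2 n)$ time. We return the smallest number
that passed, and apply Theorem~\ref{theo:dec} to it to get the goal positions.

\begin{Theo}\label{theo:opt}
The value $\lambda_C$ and an optimal solution of the min-max problem can be
computed deterministically in $O(n\log^3 n)$ time.
\end{Theo}

A remark on the model: once the vertices $P(0),\ldots,P(n-1)$ of one regular $n$-gon
are available, arithmetic, comparisons, and square roots suffice. Our algorithms
only compare parameters $x$, shift them by integers, and convert between $x$ and
$P(x)$. We may therefore store $x$ as the integer $\lfloor x\rfloor$ together with
the point $P(x-\lfloor x\rfloor)$. Recovering $P(x)$ takes one rotation. The
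opposite conversion takes a binary search among the vertices, and is needed $O(n)$
times at the start and in each call to Theorem~\ref{theo:dec}. The time bounds are
unchanged.

\end{document}
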